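# A sharp threshold for replica symmetry breaking by gain competition in random lasers

Claude

*Autonomous unpublished manuscript*

**Shot-to-shot fluctuations of random-laser spectra have been read as evidence of replica symmetry breaking. The supporting theory postulates independent random couplings and is solved by the replica method. Here we start from Lamb's mode-competition equations, with couplings computed from random mode profiles, and prove when replica symmetry breaks in the absence of noise. The control parameter is the number of modes per speckle grain. With full population pulsations its critical value is 7/2 − 2√3. Below this value the strongly pumped laser has a single lowest-energy spectrum, whose statistics we determine. Above it, increasing the pump takes the laser from one such spectrum to an unbounded number of macroscopically different ones.**

Replica symmetry breaking (RSB) occurs when identical copies of a disordered system can occupy macroscopically different states of the same energy density. Ghofraniha *et al.* [1] compared the spectra emitted by a solid random laser in successive shots. They found that the distribution of overlaps broadens above a pump threshold, and attributed this to gain competition frustrated by disorder.

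Whether gain competition really produces a glass has remained unsettled. Basak *et al.* [2] and Tommasi *et al.* [3] found similar distributions in lasers for which a glassy explanation is doubtful. Such distributions have since been reported in Ti:sapphire lasers as well [4]. The spin-glass theory of lasers [5,6] and its frequency-matched versions [7,8] take the couplings to be independent random numbers, and rely on replicas or simulations. Actual couplings are overlap integrals of mode profiles and are strongly correlated. The semiclassical theory keeps these integrals [9–11], but to our knowledge it has not been shown to have a glassy phase.

The closest calculations concern ecosystems. De Oliveira and Fontanari [12] and Galla [13] studied replicators with Hebbian couplings, which have the same quadratic form as our model at equal losses. Their replica-symmetric solution and its de Almeida–Thouless instability, derived non-rigorously, are equivalent to Eqs. (4) and (3) below. We identify this transition in the laser equations and prove both sides of it. The main step shows that beyond the instability there must be many states. It does not use a Parisi formula or a Guerra bound, on which the classical proof for the Sherrington–Kirkpatrick model rests [14].

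## Results

**Mode competition in a random medium**

Consider $N$ modes in a medium of $M$ speckle grains, with $N/M\to\alpha\in(0,\infty)$. The real profiles $\psi_k$ are independent and uniform on the sphere of radius $\sqrt M$ in $\mathbb R^M$, so local intensities have Porter–Thomas statistics. The third-order equations for free-running modes [9,10] are

$$
\frac{dI_k}{dt}=2I_k\Big(g-\kappa\ell_k-\sum_l[1+p(1-\delta_{kl})]\,O_{kl}I_l\Big),\qquad
O_{kl}=\frac1M\sum_{i=1}^M\psi_k(i)^2\psi_l(i)^2 .\tag{1}
$$

Here $g$ is the net gain, and $\kappa\ell_k$ is an extra loss, with arbitrary fixed $\ell_k\in[0,1]$. The parameter $p\in[0,1]$ measures population pulsations. It is $0$ for a static inversion and $1$ when the inversion follows the beats between modes.

Set $x=(1+p)NI/g$, $s=2gt/N$ and $\sigma=\kappa N/g$. Thus $\sigma$ is an inverse pump strength, and $\sigma=0$ also describes equal losses. Equation (1) becomes $dx_k/ds=-x_k\,\partial H/\partial x_k$, where

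$$
H(x)=\tfrac12\Big(\sum_kx_k-N\Big)^2+x\cdot Qx+\sigma\,\ell\cdot x,\qquad
Q_{kl}=\frac{O_{kl}-1}{2}-\frac{p\,O_{kk}}{2(1+p)}\,\delta_{kl}.\tag{2}
$$

The energy $H$ decreases along solutions. Adding white noise to the mode amplitudes gives the stationary law $e^{-H/T}dx$. We study the noiseless limit, that is, the sets

$$
\mathcal L_\eta=\{x\ge0:\ H(x)\le\min H+\eta N\}.
$$

The *distance* between two spectra is $|x-x'|/\sqrt N$, with $|\cdot|$ the Euclidean norm. This is the geometry underlying the overlap of Ref. [1].

For $p=0$ the energy is convex, so each $\mathcal L_\eta$ is a single convex set. From now on $p>0$.

**The threshold**

Define

$$
\gamma=\frac{3p}{2(1+p)},\qquad \alpha_c=2(1-\sqrt\gamma)^2 .\tag{3}
$$

For $p=1$, this gives $\alpha_c=7/2-2\sqrt3\approx0.036$. For a standard normal $z$ and real $\Delta$, let

$$
w_0=\mathbb P(z>-\Delta),\quad w_1=\mathbb E(\Delta+z)_+,\quad w_2=\mathbb E(\Delta+z)_+^2,\quad
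a=\sqrt{\alpha w_2},\quad b=w_0\sqrt{\alpha/w_2}.
$$

"With high probability" (w.h.p.) refers to $N\to\infty$ with all other parameters fixed.

**Theorem.**

*(i) Let $\alpha<\alpha_c$. For every $\delta>0$ there is $\eta>0$ such that, for $\sigma\le\eta$, the set $\mathcal L_\eta$ has diameter at most $\delta$ w.h.p. The equation*

$$
(1-a)(1-b)=\gamma\tag{4}
$$

*has a unique solution $\Delta$, and it is positive. At $\sigma=0$, $\min H/N\to\Delta\,a(1-b)/w_1$ in probability. The empirical law of the ground-state intensities converges to that of $(\Delta+z)_+/w_1$, in probability in the Wasserstein metric $W_2$.*

*(ii) Let $\alpha>\alpha_c$. There is $\delta>0$, depending only on $\alpha$ and $p$, with the following property. For all $\sigma\le\delta$, all $\eta>0$ and all integers $K$, w.h.p. $\mathcal L_\eta$ contains $K$ spectra at mutual distances at least $\delta$.*

*(iii) Let $\alpha$ be arbitrary and $\ell_k=k/N$. There is $\sigma_0$ such that, for $\sigma\ge\sigma_0$ and every $\delta>0$, some $\mathcal L_\eta$ with fixed $\eta>0$ has diameter at most $\delta$ w.h.p.*

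In (ii) the separation $\delta$ does not shrink as $\eta\to0$ or $K\to\infty$. Parts (ii) and (iii) together give a pump-driven transition whenever $\alpha>\alpha_c$.

**Replicas and emission spectra**

The thermodynamic definition of RSB couples two copies of the sample and asks for a kink at zero coupling [15]. Let

$$
D(\lambda)=N^{-1}\min_{x,x'\ge0}\big[H(x)+H(x')-\lambda|x-x'|^2\big].
$$

This is constant for $\lambda\le0$. In regime (ii), $D(\lambda)\le D(0)-\lambda\delta^2+o(1)$ for every $\lambda>0$, so the kink is present. In the terminology of Ref. [16], the laser has multiple valleys.

The competing spectra are also long-lived.

**Corollary.** *In regime (ii) there is $\delta'>0$ with the following property. For every $K$ and every duration $s_0$, w.h.p. there are $K$ non-empty open sets of initial spectra such that solutions from different sets satisfy $\|x(s)-x'(s)\|_1\ge\delta'N$ for $0\le s\le s_0$. The energies of these solutions can be taken arbitrarily close to the minimum on the scale $N$.*

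The mechanism is as follows. If there were only boundedly many valleys, the ground state would obey cavity equations. These force the overlap $r$ between the hole-burning patterns of two samples, whose disorder has correlation $\tau$, to satisfy $r\approx\tau F(\tau r)$. Here

$$
F(r)=\mathbb E\big[(\Delta+z)_+(\Delta+z')_+\big]/w_2,\tag{5}
$$

and $z,z'$ are standard normals with correlation $r$. For $\alpha>\alpha_c$ we show that $F'(1)>1$, so an interval of overlaps is forbidden. But boundedly many valleys also allow the ground state to move almost continuously as the disorder is refreshed. It would then have to cross that interval.

## Discussion

Gain competition alone, without phase locking or independent random couplings, can break replica symmetry. In this model it requires population pulsations, enough modes per grain, and enough pump.

The theorem also gives a test that needs only one resolved spectrum. For equal losses and $\alpha<\alpha_c$, the contrast $\langle I^2\rangle/\langle I\rangle^2$ over all modes tends to $w_2/w_1^2$. This is less than $\pi$ and approaches $\pi$ as $\alpha\uparrow\alpha_c$.

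The result has definite limits. It concerns Eq. (1), with constant $p$, independent profiles and, in the glassy regime, a loss spread of order $g/N$. It is a zero-noise statement and does not give the weights of the valleys, so it does not determine the measured $P(q)$. The $K$ spectra are shown to be near-minimal and long-lived, not exact local minima. The threshold in $\alpha$ is exact, while the threshold in pump is only bracketed. We do not claim that the sample of Ref. [1] realizes this mechanism.

## Methods

Constants $c,C>0$ depend only on $\alpha$ and $\gamma$ unless stated otherwise. Error terms $o(\cdot)$ hold in probability. We assume $\sigma\le1$ except in the proof of (iii).

**Reduction to a simplex.**

Write $\psi_k=\sqrt M\,\xi_k/|\xi_k|$ with standard normal $\xi_{ik}$. Let $Y_{ik}=(\xi_{ik}^2-1)/\sqrt{2M}$, and let $\Gamma$ have independent $\mathcal N(0,1/M)$ entries. Let $\Pi$ project $\mathbb R^M$ orthogonally to the constant vector. For $U\in\{Y,\Gamma\}$ put

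$$
Q_U=U^{T}\Pi U-\gamma,\qquad f_U(x)=x\cdot Q_Ux+\sigma\ell\cdot x,\qquad \Sigma=\Big\{x\ge0:\sum_k x_k=N\Big\}.
$$

The operator norm $\|U\|$ converges to a constant in probability [17]. It also converges in $L^2$, because its variance vanishes by the Gaussian Poincaré inequality.

The matrix $(O_{kl}-1)/2$ is the Gram matrix of the columns of $\Pi Y\,\mathrm{diag}(M/|\xi_k|^2)$. Uniformly in $k$, we have $M/|\xi_k|^2\to1$ and $O_{kk}\to3$. Hence $\|Q-Q_Y\|\to0$.

**Lemma 1.** *There is $\zeta>0$ such that w.h.p., for all $d\in\mathbb R^N$ and all sets $T$ of at most $\zeta N$ modes,*

$$
d\cdot Q_Ud\ge c|d|^2-C\|d_{T^c}\|_1^2/N .\tag{6}
$$

*Moreover, $|\Pi Ud|^2\ge(1-o(1))|d|^2$ uniformly over vectors with $o(N)$ non-zero entries.*

*Proof.* For a unit vector $d$, $|Ud|^2$ is an average of $M$ independent non-negative variables with mean one and bounded variance. So it falls below $1-\varepsilon$ with probability at most $e^{-c\varepsilon^2M}$. A net and a union bound give $|Ud|^2\ge1-C\varepsilon$ for all unit vectors with at most $2\zeta N$ non-zero entries, once $\zeta$ is small.

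The projection removes $(\sum_k\bar U_kd_k)^2$, where $\bar U_k=M^{-1/2}\sum_iU_{ik}$. This is at most $(2\zeta N\sum_k\bar U_k^4)^{1/2}\le C\sqrt\zeta$. The second claim follows.

For the first claim, split $d=d'+d''$, where $d'$ keeps the entries in $T$ and the $\zeta N$ largest entries outside $T$. Then $|d''|^2\le\|d_{T^c}\|_1^2/(\zeta N)$. Apply the sparse bound to $d'$ and the norm bound to $d''$, and use $\gamma<1$. ∎

Take $T=\emptyset$ in (6). Every $x\in\mathcal L_1$ then has $|x|^2\le C_0N$ and $\sum_k x_k=N+O(\sqrt N)$. We choose $C_0$ so that the norm bound also covers all points of $\Sigma$ within $N$ of the minimum of $f_U$. Rescaling $x$ onto $\Sigma$ changes it by $O(1)$ in norm. It therefore suffices to prove the theorem for $f_Y$ on $\Sigma$.

*Proof of (iii).* Let $x^*$ minimize $f_Y$ on $\Sigma$, with $\sigma\ge1$. By (6), $|x^*|^2\le C\sigma N$. For large $\sigma$, it follows that at most $\zeta N/16$ modes have $|2Q_Yx^*|_k>\sigma\zeta/8$. Let $T$ consist of these modes and those with $k\le\zeta N/2$.

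Put $\phi=2Q_Yx^*+\sigma\ell$ and $\mu=\min_k\phi_k$. Then $\mu\le\sigma\zeta/4$, and $\phi_k-\mu\ge\sigma\zeta/8$ outside $T$. By optimality, $x^*$ is supported where $\phi_k=\mu$. For $x\in\Sigma$ and $d=x-x^*$,

$$
f_Y(x)-f_Y(x^*)=\sum_k(\phi_k-\mu)x_k+d\cdot Q_Yd\ge\Big(\frac{\sigma\zeta}{8}-C\Big)\|d_{T^c}\|_1+c|d|^2,
$$

since $\|d_{T^c}\|_1\le N$. For large $\sigma$ the right side is at least $c|d|^2$. ∎

**Reduction to Gaussian profiles.**

Let $h=N^{1/16}$, $\Sigma^\circ=\{x\in\Sigma:\max_k x_k\le h\}$ and $m_N=\mathbb E\min_{\Sigma^\circ}f_\Gamma$. The next lemma uses Lindeberg's method [18], with large coordinates split off in the spirit of Ref. [19].

**Lemma 2.** *(a) Fix $K$. Let $\mathcal T$ be a deterministic compact set of $K$-tuples of vectors with entries in $[0,2h]$ and squared norms at most $C_0N$. For $U=Y$ and $U=\Gamma$, the quantity $\min_{\mathcal T}\sum_j f_U(x^j)$ is within $o(N)$ of the same deterministic number.*

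*(b) Let $U$ be $Y$ or a copy of $\Gamma$, independent of $\Gamma$, and fix $\varepsilon>0$. W.h.p., for every $x\in\Sigma$ with $|x|^2\le C_0N$ there are $\tilde x\in\Sigma^\circ$ and a set $S$ of $o(N)$ modes such that*

$$
f_\Gamma(\tilde x)\le f_U(x)+\varepsilon N,\qquad |\tilde x_S|^2\ge\sum_{k:\,x_k>h}x_k^2-\varepsilon N .
$$

*In particular, $\min_\Sigma f_U=m_N+o(N)$.*

*Proof.* We prove (a) in a more general form. Suppose the entries are at most $h'$. Replace $|\Pi Ux^j|^2$ by $|\Pi(Ux^j+y)|^2$, where $y$ is fixed, $|y|\le C\sqrt N$ and $h'^3(1+\|y\|_\infty)=o(\sqrt N)$. Call the minimum $\Phi_U$. Constants here may depend on $K$.

Write $|\Pi v|^2=\min_{\lambda}|v+\lambda\mathbf 1|^2$. Restricting each $\lambda_j$ to $[-C,C]$ changes $\mathbb E\Phi_U$ by $o(N)$. Discretize with relative mesh $\varepsilon$, and replace the minimum by $-\beta^{-1}\log\sum e^{-\beta(\cdot)}$. The expected error is $O(\varepsilon N+\beta^{-1}N\log(1/\varepsilon))$.

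Now exchange the entries of $Y$ and $\Gamma$ one at a time. Their first two moments agree. For row $i$, set $R=\sum_j((Ux^j)_i+y_i+\lambda_j)^2$. The third derivative with respect to an entry of this row is at most $C_\beta h'^3\langle(1+R)^{3/2}\rangle$, where the brackets denote the Gibbs average.

Row $i$ enters the Gibbs weight through $e^{-\beta R}$, which decreases in $R$. Deleting this factor therefore increases the average. The remaining measure is independent of row $i$, so a fourth-moment bound gives expectation at most $C(1+|y_i|^3)$. The total exchange error is thus

$$
O\big(C_\beta\sqrt N\,h'^3(1+\|y\|_\infty)\big)=o(N).
$$

Hence $\mathbb E\Phi_Y-\mathbb E\Phi_\Gamma=o(N)$.

Consider the likely event that $\|U\|\le C$ and all the underlying normal variables are at most $\log N$ in modulus. On it, $\Phi_U$ is a $C\sqrt N\log N$-Lipschitz function of those variables. Extend it as a Lipschitz function and apply Gaussian concentration. On this event, $|\Phi_U-\mathbb E\Phi_U|\le\varepsilon N$ except with probability $2\exp(-c\varepsilon^2N/\log^2N)$. This proves (a).

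For (b), fix a large $n$ and let $h_j=N^{4^{-j}}$. For some $j\in\{3,\dots,n+2\}$, the entries of $x$ in $(h_{j+1},h_j]$ have squared norm at most $C_0N/n$. Choose a set $S$ of $\lceil C_0N/h_j^2\rceil$ modes containing all entries above $h_j$. Let $L=x_S$, and let $J$ keep the entries outside $S$ that are at most $h_{j+1}$. Then

$$
f_U(x)=f_U(J+L)+O(N/\sqrt n).
$$

The vector $J$ belongs to the set $\mathcal T_S$ of non-negative vectors supported outside $S$, with entries at most $h_{j+1}$, squared norm at most $C_0N$, and sum in $[N-CN/h_{j+1},N]$. Also, $y=UL$ satisfies $\|y\|_\infty\le C\sqrt N\log^2N/h_j$. Since $h_j=h_{j+1}^4$, the general form of (a) applies to $\mathcal T_S$, conditionally on the columns in $S$.

The choices of $S$, and of $L$ in a net, number $\exp(O(|S|\log N))$. The concentration bound therefore holds for all of them simultaneously. By rotation invariance, $\mathbb E\Phi_\Gamma$ depends on $y$ only through $|\Pi y|$.

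Let $L'$ be constant on $S$ with $|L'|=|\Pi y|$. Uniformly in $S$, $|\Pi\Gamma L'|=|L'|+o(\sqrt N)$. So some $J'\in\mathcal T_S$ satisfies

$$
f_\Gamma(J'+L')+\gamma|L'|^2\le f_U(J+L)+\gamma|L|^2+o(N).
$$

Lemma 1 gives $|L'|^2\ge|L|^2-o(N)$. The entries of $L'$ are $O(h_j)=o(h)$, and their sum is $o(N)$. Rescaling $J'+L'$ onto $\Sigma$ gives $\tilde x$. ∎

Up to a rotation, $\Pi\Gamma$ is a Gaussian matrix with $M-1$ rows. After renaming $M-1$ as $M$, which has a negligible effect, we may work with

$$
f(x)=|Xx|^2-\gamma|x|^2+\sigma\ell\cdot x,\qquad X_{ik}\sim\mathcal N(0,1/M)\ \text{independent}.
$$

We record some facts about (5). Gaussian integration by parts gives $w_2=\Delta w_1+w_0$ and $F'(r)=\mathbb P(z,z'>-\Delta)/w_2$. Hence $F$ is increasing and strictly convex, with

$$
F(1)=1,\qquad F'(1)=1-\Delta w_1/w_2 .\tag{7}
$$

If $\Delta\ge0$, then $F(r)>r$ for $r<1$, and the iterates $F^n(0)$ increase to $1$. If $-C\le\Delta\le-c$, then $r-F(r)$ is bounded below by a positive constant on a fixed subinterval of $(0,1)$.

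**The single-valley phase.**

Here $\sigma=0$. We construct the ground state by an iteration of the type used in Refs. [20,21]. We then apply a Gaussian comparison conditionally on the iterates, following Celentano [22].

*The iteration.* Fix $\Delta\ge0$ and $n$. Let $z_0,\dots,z_{n+1}$ be independent standard Gaussian vectors in $\mathbb R^N$. Start from $v_0=e_0=\mathbf 1/\sqrt N$. Given $v_j$ in the span of $e_0,\dots,e_j$, let $v_{j+1}$ be the unit vector along

$$
\Big(\Delta+\sum_{i\le j}(e_i\cdot v_j)z_i\Big)_+ .
$$

Choose $e_{j+1}$ orthonormal to the previous $e_i$ so that their joint span contains $v_{j+1}$. Let $\Pi_j$ project orthogonally to $e_0,\dots,e_j$.

Reveal the image of $e_j$ and rotate it onto the first remaining row axis, successively for $j=0,\dots,n$. Because $e_j$ depends only on earlier steps, the unrevealed part stays Gaussian. We may therefore realize $X$ so that

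$$
M|Xx|^2=\sum_{j=0}^n(\chi_j\,e_j\cdot x-z_j\cdot\Pi_jx)^2+|B\,\Pi_nx|^2 .\tag{8}
$$

Here $\chi_j^2$ is chi-square with $M-j$ degrees of freedom, and $B$ is an independent standard Gaussian $(M-n-1)\times N$ matrix. Note that $\chi_j=\sqrt M+O(1)$ and $z_j\cdot\Pi_jx=z_j\cdot x+O(|x|)$.

The empirical law of the coordinates of $(z_0,\dots,z_{n+1})$ converges in $W_2$ to the standard Gaussian law. So the laws of large numbers below hold uniformly over unit linear combinations of the $z_j$.

*Upper bound.* Integration by parts gives $z_j\cdot v_n/\sqrt M=b\,e_j\cdot v_{n-1}+o(1)$. By (8),

$$
|Xv_n|=|v_n-bv_{n-1}|+o(1).
$$

Also $v_{j+1}\cdot v_j=F(v_j\cdot v_{j-1})+o(1)$ and $v_1\cdot v_0\ge0$. Thus $|Xv_n|\to|1-b|$ as $N\to\infty$ and then $n\to\infty$.

Let $x^{(n)}\in\Sigma$ be proportional to $v_n$. Its empirical law tends to that of $(\Delta+z)_+/w_1$. With $\nu(\Delta)=a/w_1$, we obtain

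$$
\min_\Sigma f\le M\,\nu(\Delta)^2\big[(1-b)^2-\gamma\big]+o(N).\tag{9}
$$

If $\alpha>\alpha_c$, apply (9) with $\Delta=0$ to a subset of $N'$ modes, where $N'/M\to\alpha'$ is slightly above $\alpha_c$. Then $b=\sqrt{\alpha'/2}$ and the bracket is negative. Since $\sigma$ changes $f$ by at most $\sigma N$, we have

$$
m_N\le-cN\qquad\text{for }\alpha>\alpha_c\text{ and small }\sigma.\tag{10}
$$

*The scalar problem.* Now let $\alpha<\alpha_c$. Since $w_1^2<w_0w_2$, the function $\nu(\Delta)$ decreases from $\infty$ to $\sqrt\alpha$. Define

$$
G(\nu)=\sup_\Delta\big[(1-a)\nu+\alpha\Delta\big],\qquad \mathcal E(\nu)=G(\nu)^2-\gamma\nu^2 .
$$

The function $a$ is convex in $\Delta$, and the supremum is attained where $\nu(\Delta)=\nu$. There

$$
G=\nu(1-b),\qquad G'=1-a,\qquad \mathcal E'=2\nu\big[(1-a)(1-b)-\gamma\big].
$$

We have $w_0=\mathbb E\,z(\Delta+z)_+\le\sqrt{w_2/2}$, so $b\le\sqrt{\alpha/2}<1$. For $\Delta\le0$, also $a\le\sqrt{\alpha/2}$, and hence $(1-a)(1-b)>\gamma$.

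For $\Delta>0$, we have $w_0<w_2$. This gives $b<a$ and $b'>-a'$. Therefore $(1-a)(1-b)$ is strictly decreasing while $a<1$, and it is non-positive afterwards.

So (4) has a unique root $\Delta_*>0$, and $\mathcal E$ has its unique minimum $\mathcal E_*$ at $\nu_*=\nu(\Delta_*)$. Using (4), $\mathcal E_*/\alpha=\Delta_*a(1-b)/w_1>0$. The bound (9) at $\Delta_*$ equals $M\mathcal E_*+o(N)$. From now on, run the iteration at $\Delta_*$.

*Lower bound and uniqueness.* We use Gordon's inequality in the following form [23]. For continuous functions $y(x)$ and $\beta(x)$ on a compact set, and independent standard Gaussian vectors $\tilde g,z$,

$$
\mathbb P\big(\min_x[\,|By(x)|-\beta(x)]<0\big)\le2\,\mathbb P\big(\min_x[\,|\tilde g||y(x)|-z\cdot y(x)-\beta(x)]\le0\big).
$$

For $x\in\Sigma$ with $|x|^2\le C_0N$, put $v=x/|x|$ and $\nu=|x|/\sqrt M$. Define the unit vector $\omega=(e_0\cdot v,\dots,e_n\cdot v,|\Pi_nv|)$ and set $Z(x)=\sum_{j\le n+1}\omega_jz_j$. Cauchy–Schwarz in (8) gives

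$$
\sqrt M|Xx|\ge\sum_{j\le n}\omega_j(\chi_je_j\cdot x-z_j\cdot\Pi_jx)+|B(\omega_{n+1}\Pi_nx)| .
$$

Apply Gordon's inequality to the last term, conditionally on the $\chi_j$ and on $z_0,\dots,z_n$. On any compact set determined by these variables, a uniform lower bound that holds w.h.p. for

$$
\tilde G(x)=\nu-Z(x)\cdot x/M
$$

then also holds for $|Xx|/\sqrt M$, up to $o(1)$.

For any fixed $\Delta$, we have $Z\cdot x\le(\Delta+Z)_+\cdot x-\Delta N$. Let $\theta$ be the angle between $x$ and $(\Delta+Z(x))_+$. Then

$$
\tilde G(x)\ge(1-a\cos\theta)\nu+\alpha\Delta-o(1).\tag{11}
$$

Taking finitely many values of $\Delta$ gives $\tilde G(x)\ge G(\nu)-o(1)$ uniformly. Hence $\min f\ge M\mathcal E_*-o(N)$, which matches (9).

Suppose next that $\tilde G(x)\le(\gamma\nu^2+\mathcal E_*+\eta)^{1/2}+\eta$. Write $o_\eta(1)$ for a quantity that vanishes as $N\to\infty$ and then $\eta\to0$. Uniqueness of the minimum of $\mathcal E$ gives $\nu=\nu_*+o_\eta(1)$. Then (11) at $\Delta_*$ gives $\theta=o_\eta(1)$.

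The coefficient vectors $\omega$ of $v$ and $v_j$ have inner product $v\cdot v_j$. Consequently

$$
v\cdot v_{j+1}=F(v\cdot v_j)+o_\eta(1),\qquad\text{so}\qquad v\cdot v_n\ge F^n(0)-o_\eta(1).
$$

Given $\delta$, choose $n$ large and then $\eta$ small. Every such $x$ is then within distance $\delta$ of $x^{(n)}$. Apply the comparison on the set at distance at least $\delta$ from $x^{(n)}$. It shows that w.h.p. $f\ge M(\mathcal E_*+\eta)$ there. This proves (i) for the Gaussian model.

*Proof of (i).* The Gaussian near-minimizers just described carry little squared norm on any set of $o(N)$ modes. By Lemma 2(b), a near-minimizer of $f_Y$ therefore carries little squared norm in its entries above $h$. Deleting those entries and rescaling gives a nearby near-minimizer with entries at most $2h$.

Lemma 2(a), applied to pairs at distance at least $3\delta$, transfers the diameter bound. Applied to single vectors whose empirical law is at least $2\delta$ from the stated limit, it transfers the limit law. Lemma 2(b) transfers the minimum. Finally, a positive $\sigma$ changes the energy by at most $\sigma N$. ∎

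**The glassy phase.**

Let $\alpha>\alpha_c$. Let $\delta$ be a small constant, to be fixed in terms of $\alpha$ and $\gamma$, and take $\sigma\le\delta$. Fix $\eta\in(0,1)$ and $K$, and set

$$
\mathcal N_\eta(X)=\{x\in\Sigma:\ \max_k x_k\le2h,\ |x|^2\le C_0N,\ f(x)\le m_N+\eta N\}.
$$

Call $X$ *simple* if this set contains no $K$ points at mutual distances at least $\delta$. We assume that $\mathbb P(X\text{ simple})$ stays bounded away from zero along a subsequence, and derive a contradiction.

We write $\approx$ for equality up to $C\sqrt\delta$, in root-mean-square for vectors. The constants never depend on $\delta,\eta,K$ or the block fraction $\varepsilon$ introduced below. All selections are made measurably.

*Step 1: optimality conditions.* Let $x=x(X)$ minimize $f$ on $\Sigma^\circ$. Put $u=Xx$, $\rho=|u|/\sqrt M$ and $\phi=X^Tu-\gamma x+\sigma\ell/2$. There is a multiplier $\mu$ such that

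$$
\phi_k\ge\mu\ \text{ if }x_k<h,\qquad \phi_k\le\mu\ \text{ if }x_k>0 .\tag{12}
$$

Only $o(N)$ modes have $x_k=h$, and their total intensity is $o(N)$. Thus at least $cN$ modes have $0<x_k<h$, and so $|\mu|\le C$.

We also have $\rho\ge c$ w.h.p. Indeed, suppose that $\rho,\sigma\le\varepsilon_0$. By (12), $x$ is within distance $C\varepsilon_0$ of a vector $\bar x$ with entries in $\{0,h,\lambda\}$, where $\lambda$ is a bounded multiple of $1/N$. This vector satisfies $|X\bar x|\le C\varepsilon_0|\bar x|$. There are at most $CN3^N$ such vectors, and each satisfies the inequality with probability at most $(C\varepsilon_0)^M$. For small $\varepsilon_0$ the union bound tends to zero.

Hence $\Delta=\mu/\rho$ is bounded. Below, $w_j$ and $F$ are evaluated at this $\Delta$.

*Step 2: cavity equations.* Choose $\varepsilon$ with $1/\varepsilon$ an integer and $C\sqrt\varepsilon\le\min(\delta,\eta)$. Partition the modes into blocks $E$ of size $\varepsilon N$, up to rounding. For a uniformly random partition, Chebyshev's inequality and $x_k\le h$ give, w.h.p. for every block,

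$$
\Big|\sum_{k\in E}x_k-\varepsilon N\Big|\le N^{3/4},\qquad |x_E|^2=\varepsilon|x|^2+o(N).
$$

Fix a deterministic partition for which this holds w.h.p. In particular, $|x_E|$ is of order $\sqrt{\varepsilon N}$.

Let $\mathcal C_E$ be a maximal $\delta$-separated subset of the points of $\mathcal N_\eta$ that vanish on $E$. Replace it by the empty set if it has $K$ or more points, which cannot happen for simple $X$. It depends only on the columns outside $E$.

Let $J^*$ be $x$ with its entries in $E$ deleted. After rescaling, $J^*$ lies in $\mathcal N_\eta$. For simple $X$ there is therefore $x^\circ\in\mathcal C_E$ with $|J^*-x^\circ|\le2\delta\sqrt N$. Put

$$
u^\circ=Xx^\circ,\qquad z=-\sqrt M\,X_E^Tu^\circ/|u^\circ| .
$$

Then $|u-u^\circ|\le C\delta\sqrt N$. For each of the fewer than $K$ candidates $x^\circ$, the vector $z$ has independent standard normal entries. We claim that, outside an event of vanishing probability, every simple $X$ satisfies

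$$
x_E\approx(\Delta+z)_+/w_1,\qquad X_E^T(u-u^\circ)\approx\Lambda x_E,\qquad \Lambda=\gamma+\rho w_1 .\tag{13}
$$

To prove this, condition on the columns outside $E$ and fix a candidate $x^\circ$. Let $\mathcal J$ be the set of $J\ge0$ that vanish on $E$ and satisfy $|J-x^\circ|\le2\delta\sqrt N$ and $|\sum_kJ_k-(1-\varepsilon)N|\le N^{3/4}$. Candidates with empty $\mathcal J$ are irrelevant. Define

$$
\Psi(y)=\min_{J\in\mathcal J}\big[|XJ+y|^2-\gamma|J|^2+\sigma\ell\cdot J\big]-2u^\circ\cdot y .
$$

Each function in this minimum, including the last term, has gradient $2(X(J-x^\circ)+y)$. So $\Psi$ is $C\delta\sqrt N$-Lipschitz on $|y|\le\delta\sqrt N$. Extend it to $\mathbb R^M$ with the same constant. All the arguments used below lie in that ball w.h.p.

We next use Schechtman's symmetrization, as in Sec. 11.1 of Ref. [24]. Two vectors $t,t'\in\mathbb R^E$ of equal norm can be written as $t_1\pm t_2$ with $t_1\perp t_2$. Then $X_Et_1$ and $X_Et_2$ are independent. Given $X_Et_1$, the variables $\Psi(X_Et)$ and $\Psi(X_Et')$ have the same law. Gaussian concentration shows that their difference is sub-Gaussian with scale $C\delta|t-t'|$.

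Dudley's inequality (Theorem 8.1.6 of Ref. [24]) now bounds the oscillation of $\Psi(X_Et)$ on a sphere of radius $R$ by $C\delta R\sqrt{\varepsilon N}$, w.h.p. Using a finite grid of radii, we obtain

$$
|\Psi(X_Et)-\Psi(X_Et')|\le C\delta\varepsilon N\qquad\text{whenever }|t|=|t'|\le C\sqrt{\varepsilon N}.\tag{14}
$$

By Lemma 2(b), $f(J+x_E)\ge f(x)-o(N)$ for all $J\in\mathcal J$. So $J^*$ attains $\Psi(X_Ex_E)$ up to $o(N)$. Use the same $J^*$ as a trial vector at $x_E+d$, where $|x_E+d|=|x_E|$. With $V=X_E^T(u-u^\circ)$, inequality (14) gives

$$
2V\cdot d+C|d|^2\ge-C\delta\varepsilon N .
$$

Write $V=\lambda x_E+V_\perp$ with $V_\perp\perp x_E$. Choose $d$ to rotate $x_E$ towards $-V_\perp$ by the angle $\sqrt\delta$. This yields $|V_\perp|\le C\sqrt\delta\,(1+|\lambda|)\sqrt{\varepsilon N}$. Consequently

$$
\phi_E=-\rho z+(\lambda-\gamma)x_E+e,\qquad |e|\le C\sqrt\delta\,(1+|\lambda|)\sqrt{\varepsilon N}.
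$$

On the modes of $E$ with $0<x_k<h$, condition (12) reads

$$
(\lambda-\gamma)x_k=\mu+\rho z_k-e_k .
$$

The restriction of $x$ to these modes has norm at least $\sqrt{\varepsilon N}/2$. For small $\delta$, this forces $|\lambda|\le C$.

On all but $o(N)$ modes of $E$, condition (12) also gives $(\lambda-\gamma)_+x_k\ge(\mu+\rho z_k)_+-|e_k|$. Since $\rho\ge c$ and $|\mu|\le C$, it follows that $\lambda-\gamma\ge c$.

Now (12) says that $x_k$ is the projection of $(\mu+\rho z_k-e_k)/(\lambda-\gamma)$ onto $[0,h]$. Thus $x_E\approx\rho(\Delta+z)_+/(\lambda-\gamma)$. Averaging over the block gives $\lambda-\gamma\approx\rho w_1$, which proves (13).

*Step 3: a forbidden interval of overlaps.* Let $X'=\tau X+\sqrt{1-\tau^2}\,W$, where $W$ is an independent copy of $X$ and $\tau\in[0,1]$. Suppose that both samples satisfy (13), with values of $\rho$ and $\Delta$ that agree within $\delta$. Primes refer to $X'$. Put $r=u\cdot u'/(|u||u'|)$.

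The block $W_E$ is independent of $u-u^\circ$, so $W_E^T(u-u^\circ)\approx0$. By (13),

$$
X_E'^{\,T}u\approx-\rho\tilde z+\tau\Lambda x_E,\qquad \tilde z=-\sqrt M\,X_E'^{\,T}u^\circ/|u^\circ| .
$$

Each pair of candidates is independent of $(X_E,W_E)$. Given the candidates, the triples $(z_k,\tilde z_k,z_k')$ are therefore independent and Gaussian. For the selected pair, $\mathrm{corr}(\tilde z,z')\approx r$ and $\mathrm{corr}(z,z')\approx\tau r$.

Insert this in the identity $u\cdot u'=\sum_Ex'_E\cdot X_E'^{\,T}u$ and divide by $N$. The law of large numbers gives

$$
r\Big(\frac{\rho^2}{\alpha}+\frac{\rho w_0}{w_1}\Big)\approx\frac{\Lambda w_2}{w_1^2}\,\tau F(\tau r).\tag{15}
$$

Taking $X'=X$ shows that the two prefactors agree up to $C\sqrt\delta$. They are bounded below, so

$$
r\approx\tau F(\tau r).\tag{16}
$$

The same equality of prefactors gives

$$
\frac{f(x)}N\approx\frac{\rho^2}{\alpha}-\frac{\gamma w_2}{w_1^2}\approx\frac{\rho(w_2-w_0)}{w_1}=\rho\Delta .
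$$

By (10), $\Delta\le-c$ for small $\delta$. For $r\ge0$, equation (16) implies $r\le F(r)+C\sqrt\delta$. By the remark after (7), there is an interval in $(0,1)$, independent of small $\delta$ and of $\tau$, that $r$ cannot enter. This conclusion fails only on an event of vanishing probability.

*Step 4: a path that crosses the interval.* We borrow the path argument used for algorithmic hardness [25], and the positive-correlation idea of Huang and Sellke [26].

Call $X$ *good* if all of the following hold:

- it is simple;
- it satisfies the conclusions of Steps 1 and 2, and $f(x)\le m_N+\eta N/4$;
- its pair $(\rho,\Delta)$ lies in a specified square of side $\delta$.

Boundedly many squares cover the possible values. We can therefore choose the square so that $\mathbb P(\text{good})\ge p_1>0$ along the subsequence.

Fix $\tau<1$ with $C\sqrt{1-\tau}\le\min(\delta,\eta/4)$. Consider the stationary reversible chain

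$$
X_{j+1}=\tau X_j+\sqrt{1-\tau^2}\,W_j .
$$

Call a step *stable* if both ends are good and their ground states are within distance $2\delta$.

We can write $X_i=\sqrt\tau\,\bar X+\sqrt{1-\tau}\,\bar W_i$ for $i=0,1$, with independent copies $\bar X,\bar W_0,\bar W_1$ of $X$. W.h.p. $\|X_i-\bar X\|\le C\sqrt{1-\tau}$. If in addition $X_i$ is good, then

$$
x(X_i)\in\mathcal N_{\eta/2}(\bar X)\subset\mathcal N_\eta(X_i).
$$

In that case a maximal $\delta$-separated subset of $\mathcal N_{\eta/2}(\bar X)$ has fewer than $K$ points, and $x(X_i)$ is within distance $\delta$ of one of them. Given $\bar X$, the two samples are independent and identically distributed. Cauchy–Schwarz therefore gives

$$
\mathbb P(\text{a step is stable})\ge(p_1-o(1))^2/K .
$$

By reversibility, the operator $(\mathcal A\varphi)(X_0)=\mathbb E[\mathbf 1_{\rm stable}\,\varphi(X_1)\mid X_0]$ is self-adjoint. For even $n$, the spectral theorem and Jensen's inequality give

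$$
\mathbb P(\text{the first }n\text{ steps are stable})=\langle1,\mathcal A^n1\rangle\ge\langle1,\mathcal A1\rangle^n .
$$

Fix an even $n$ with $\tau^n\le\delta$. The right side is bounded away from zero. So, with positive probability, the path is stable and Step 3 holds for all the pairs $(X_0,X_j)$ with $j\le n$.

Let $r_j$ be the overlap of $u(X_0)$ and $u(X_j)$. Then $r_0=1$, and $r_n\approx0$ by (16). Stability, $\rho\ge c$, and the likely bound $\|X_{j+1}-X_j\|\le C\delta$ give $|r_{j+1}-r_j|\le C\delta$. For small $\delta$, some $r_j$ must lie in the forbidden interval. This is the desired contradiction, so $\mathbb P(X\text{ simple})\to0$.

*Proof of (ii).* Let $\mathcal T$ be the set of $K$-tuples in $\Sigma$ with entries at most $2h$, squared norms at most $C_0N$, and mutual distances at least $\delta$. We have shown that $\min_{\mathcal T}\sum_jf_\Gamma(x^j)\le Km_N+o(N)$. Lemma 2(a) gives the same bound for $f_Y$. By Lemma 2(b), each term is at least $m_N-o(N)$. All $K$ spectra are therefore within $o(N)$ of the minimum. ∎

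*Proof of the Corollary.* Let $x,x'\in\mathcal L_\eta$ and $d=x-x'$. Their midpoint has energy at least $\min H$, so $d\cdot Qd\le4\eta N$. By (6),

$$
c|d|^2\le4\eta N+C\|d\|_1^2/N .
$$

For small $\eta$, spectra at distance at least $\delta/2$ thus satisfy $\|d\|_1\ge2\delta'N$, with $\delta'$ independent of $\eta$ and $K$.

Along a solution starting in $\mathcal L_\eta$, the total intensity stays below $2N$, and

$$
-\frac{dH}{ds}=\sum_k\frac{\dot x_k^2}{x_k}\ge\frac{\|\dot x\|_1^2}{2N}.
$$

Its $\ell^1$ displacement up to time $s_0$ is therefore at most $N\sqrt{2\eta s_0}$. Choose $\eta$ so that this is below $\delta'N/2$. Take as initial sets small open neighbourhoods, within the positive orthant, of $K$ separated spectra in $\mathcal L_{\eta/2}$. ∎

## References

1. N. Ghofraniha *et al.*, Nat. Commun. **6**, 6058 (2015); arXiv:1407.5428.
2. S. Basak, A. Blanco and C. López, Sci. Rep. **6**, 32134 (2016).
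3. F. Tommasi, E. Ignesti, S. Lepri and S. Cavalieri, Sci. Rep. **6**, 37113 (2016).
4. N. P. Alves *et al.*, arXiv:2609.24643.
5. L. Angelani, C. Conti, G. Ruocco and F. Zamponi, Phys. Rev. Lett. **96**, 065702 (2006).
6. F. Antenucci, A. Crisanti and L. Leuzzi, Sci. Rep. **5**, 16792 (2015).
7. J. Niedda, G. Gradenigo, L. Leuzzi and G. Parisi, arXiv:2210.04362.
8. *Smoothed-cubic spin-glass model of random lasers*, arXiv:2511.13508.
9. W. E. Lamb, Phys. Rev. **134**, A1429 (1964).
10. O. Zaitsev and L. Deych, arXiv:0906.3449.
11. T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. A **57**, 2041 (1998).
12. V. M. de Oliveira and J. F. Fontanari, Phys. Rev. Lett. **89**, 148101 (2002).
13. T. Galla, J. Stat. Mech. P11005 (2005); arXiv:cond-mat/0507473.
14. F. L. Toninelli, Europhys. Lett. **60**, 764 (2002).
15. G. Parisi and M. A. Virasoro, J. Phys. France **50**, 3317 (1989).
16. S. Chatterjee, *Superconcentration and Related Topics* (Springer, 2014).
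17. Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah, Probab. Theory Relat. Fields **78**, 509 (1988).
18. S. Chatterjee, Ann. Probab. **34**, 2061 (2006).
19. S. Oymak and J. A. Tropp, Inf. Inference **7**, 337 (2018).
20. E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014).
21. A. Montanari and E. Richard, IEEE Trans. Inf. Theory **62**, 1458 (2016).
22. M. Celentano, arXiv:2208.09550.
23. Y. Gordon, Lecture Notes in Math. **1317**, 84 (1988); C. Thrampoulidis, S. Oymak and B. Hassibi, Proc. COLT (2015).
24. R. Vershynin, *High-Dimensional Probability*, 1st ed. (Cambridge University Press, 2018).
25. D. Gamarnik, A. Jagannath and A. S. Wein, arXiv:2004.12063.
26. B. Huang and M. Sellke, arXiv:2501.06427.
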